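\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{nthm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}

\title{Thin cycles, weights and inner Lipschitz geometry\\ of Brieskorn--Pham singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the Brieskorn--Pham singularities of every dimension up to bi-Lipschitz homeomorphism for the inner metric. If the exponents are $p_1\ge\cdots\ge p_n$ and $p_1>p_{n-1}$, then the inner metric determines all of them. If $p_1=p_{n-1}$, then it determines the topological type of the link and nothing more.

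The main step applies to a wider class of semi-weighted homogeneous hypersurfaces, for which we show that the ratios of the $n-1$ smallest weights are inner bi-Lipschitz invariants. For this purpose we locate the vanishing cycles that can be collapsed along the shortest fibers.
\end{abstract}

\tableofcontents

\section{Introduction}
The purpose of this paper is to recover the weights of a complex hypersurface singularity from the lengths of the paths drawn on it.

A complex analytic germ carries two natural distances: the \emph{outer} one, restricted from the ambient space, and the \emph{inner} one, measured along paths in the germ. Outer bi-Lipschitz equivalence implies inner bi-Lipschitz equivalence, and the latter is much weaker. For instance, it identifies all irreducible curve germs. Birbrair and Fernandes \cite{BF} discovered that the inner geometry of a normal surface need not be conical. Its relation to the weights of a weighted homogeneous surface was studied in \cite{BFN08,BFN09}, and the inner classification of normal surfaces was completed in \cite{BNP}. In higher dimension there are obstructions to conicalness, notably the fast cycles found by Kerner and Mendes \cite{KM} on perturbations of weighted homogeneous germs, but there is no such classification.

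The first test case is the family of Brieskorn--Pham hypersurfaces
$$V(p_1,\ldots,p_n)=\{z_1^{p_1}+\cdots+z_n^{p_n}=0\}\subset\C^n,\qquad p_1\ge\cdots\ge p_n\ge2.$$
Their exponents are determined by the embedded topological type \cite{YS}. Very recently, Fernandes, Medeiros and Sampaio \cite{FMS} proved that they are also determined by the outer bi-Lipschitz type. They are far from being determined by the topology of the germ alone, since many of these germs are topological manifolds. We settle the remaining question, that of the inner metric.

Here is a summary of our results, see Theorems \ref{thm:weights} and \ref{thm:BP}. The homeomorphisms are not assumed to be subanalytic.

\begin{nthm}
Let $n\ge3$.
\begin{enumerate}
\item The germs at the origin of $V(p_1,\ldots,p_n)$ and $V(p'_1,\ldots,p'_n)$ are inner bi-Lipschitz homeomorphic if and only if either $p_i=p'_i$ for all $i$, or $p_1=p_{n-1}$, $p'_1=p'_{n-1}$ and their links are homeomorphic.
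\item Consider semi-weighted homogeneous hypersurface germs in $\C^n$ with weights $a_1\le\cdots\le a_n$ which are flag nondegenerate (Definition \ref{defn:flag}). Then $(a_1:\cdots:a_{n-1})$ is an inner bi-Lipschitz invariant.
\end{enumerate}
\end{nthm}

The exception in the first statement does occur: $V(6,6,6,2)$ and $V(4,4,4,4)$ are inner bi-Lipschitz homeomorphic. Hence the largest weight cannot be added to the second statement. We do not know whether that statement holds without flag nondegeneracy.

As in \cite{FMS}, we study the homology of small balls centered near the singular point, and we count weights by means of rescaled limits of the homeomorphism, in the manner of \cite{Sam}. Earlier invariants of this kind are the metric homology of \cite{BB} and the moderately discontinuous homology of \cite{FHPS}.

The argument of \cite{FMS} starts from the tangent cone, its relative multiplicities and the vanishing cycles of the initial form. When the smallest exponent occurs once, these data describe sheets of the hypersurface which are close to each other in $\C^n$, and the inner metric does not see them. We use instead cycles which can be mapped to a contractible space with fibers of small inner diameter, a condition modelled on the Urysohn width. We prove in Section \ref{sec:thin} that the thinnest of these cycles are attached to a specific weighted ball. A homeomorphism has to respect this ball, and its radii can then be read one after the other, from the largest to the smallest.

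\section{Geometric setting}
For an algebraic set $V\subset\C^n$ we denote by $d_V$ the inner distance and by $B_V(x,s)$ the open inner ball. Homology has integer coefficients. The following bound is used repeatedly.

\begin{lemma}[{\cite[Chapter 4]{YC}}]\label{lem:geod}
For every semialgebraic family of sets there is a constant $C$ with the following property. If $A$ is a connected component of a member of the family and has Euclidean diameter at most $s$, then any two points of $A$ are joined in $A$ by a path of length at most $Cs$.
\end{lemma}

By the local conic structure, this shows that $d_V(0,x)$ is comparable to $|x|$ near $0\in V$.

Let $n\ge3$. Fix rational numbers $1=a_1\le\cdots\le a_n\le d/2$, called the weights and the degree. We say that $j$ is a \emph{jump} if $a_j<a_{j+1}$. For $s>0$ we write $s\cdot z=(s^{a_1}z_1,\ldots,s^{a_n}z_n)$. Choose $N>0$ such that all $N/a_i$ are integers and set
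$$\rho_j(z)=\Big(\sum_{i>j}|z_i|^{2N/a_i}\Big)^{1/2N},\qquad\rho=\rho_0 .$$
Thus $\rho_j(s\cdot z)=s\rho_j(z)$ and $|z_i|\le\rho(z)^{a_i}$.

\begin{defn}\label{defn:flag}
Let $f$ be the sum of a weighted homogeneous polynomial $f^0$ of degree $d$ and of terms of higher weighted degree. Put $f^j=f^0(0,\ldots,0,z_{j+1},\ldots,z_n)$. We say that $f$ is \emph{flag nondegenerate} if $f^j$ has an isolated critical point at $0\in\C^{n-j}$ for $j=0$ and for every jump $j$.
\end{defn}

Brieskorn--Pham polynomials are flag nondegenerate, with $d=p_1$ and $a_i=p_1/p_i$. So are the generic polynomials with these weights, the chains $z_1^{p_1}z_2+\cdots+z_{n-1}^{p_{n-1}}z_n+z_n^{p_n}$ whose weights are nondecreasing, and their higher order perturbations.

From now on $f$ is flag nondegenerate, $V=f^{-1}(0)$ and
$$a=a_{n-1}.$$
By finite determinacy we may assume that $f$ is a polynomial. \emph{Rescaling by $s$} means passing to the coordinates $s^{-1}\cdot z$ and dividing $f$ by $s^d$. The rescaled polynomial tends to $f^0$ as $s\to0$.

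For a jump $j$ the set $\{f^j=0\}\setminus\{0\}$ is smooth and transverse to the level sets of $\rho_j$, so that $\{\rho_j\le1\}\subset\C^{n-j}$ is a Milnor ball for $f^j$. The next statement is then classical, see \cite[Chapter 5]{Loo}.

\begin{lemma}\label{lem:def}
Let $j\le n-2$ be a jump and let $\varphi$ be holomorphic and sufficiently close to $f^j$ on a fixed neighborhood of $\{\rho_j\le1\}$. Then $\{\varphi=0,\ \rho_j\le1\}$ is non-empty and connected. If $\varphi$ has no critical point on this set, then the set is diffeomorphic to the Milnor fiber of $f^j$. In particular its homology in degree $n-j-1\ge1$ is non-zero.
\end{lemma}

\begin{notation}
Let $r=1/\nu$, where $\nu$ is a positive integer, and fix a non-principal ultrafilter on the positive integers. Points, sets and radii are allowed to depend on $\nu$, whereas constants are not. An assertion is said to hold if it holds for almost all $\nu$. Limits and the symbols $O$, $o$ are taken along the ultrafilter, so that every bounded sequence converges. We write $s\ll s'$ for $s=o(s')$, and $s\asymp s'$ if $s=O(s')$ and $s'=O(s)$. The points of $V$ that we choose always tend to the origin.
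\end{notation}

\section{Thin cycles}\label{sec:thin}
This section introduces our invariant and determines where it lives.

\begin{defn}\label{defn:thin}
Let $1\le\alpha<\gamma\le\beta$. We say that $x\in V$ \emph{carries a thin cycle of type $(\alpha,\gamma,\beta)$} if there are a compact set $K\subset V$ and a continuous surjection $\pi:K\to Y$ onto a contractible compact metric space such that
\begin{itemize}
\item $K\subset B_V(x,O(r^\gamma))$;
\item the fibers of $\pi$ have diameter $O(r^\beta)$ for $d_V$, uniformly;
\item for some constant $\delta>0$ and some $q\ge1$, the map $H_q(K)\to H_q(B_V(x,\delta r^\alpha))$ is non-zero.
\end{itemize}
\end{defn}

\begin{rem}\label{rem:inv}
The last condition persists when $\delta$ decreases. Therefore, if $h:(V,0)\to(V',0)$ is an inner bi-Lipschitz homeomorphism and $x$ carries a thin cycle, then $h(x)$ carries one of the same type.
\end{rem}

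\subsection{Core points}
\begin{defn}
A point $x\in V$ is a \emph{core point} if $\rho(x)=O(r)$, i.e.\ if $x_i=O(r^{a_i})$ for all $i$.
\end{defn}

In this subsection we assume that $a>1$. Then $l=\#\{i,\ a_i<a\}$ is a jump and $l\le n-2$. Given a constant $M$ and a point $w\in\C^l$ with $|w_i|\le Mr^{a_i}$, we set
$$\Phi(w)=\{z\in V,\ (z_1,\ldots,z_l)=w,\ \rho_l(z)\le M'r\}.$$
If the constant $M'$ is large compared to $M$, then rescaling by $M'r$ and applying Lemma \ref{lem:def} shows that $\Phi(w)$ is non-empty and connected. Its Euclidean diameter is $O(r^a)$. The union of the sets $\Phi(w)$ over a compact connected set of such $w$ is compact, and hence connected.

\begin{lemma}\label{lem:core}
There is a constant $C$ such that $d_V(x,y)\le C|x-y|+O(r^a)$ for all core points $x,y$.
\end{lemma}
\begin{proof}
Take the union of the $\Phi(w)$ over the segment joining the projections of $x$ and $y$ in $\C^l$. For large $M'$ it contains $x$ and $y$. It is connected, of diameter at most $|x-y|+O(r^a)$, and we conclude by Lemma \ref{lem:geod}.
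\end{proof}

For a jump $j\le n-2$, let $G_j$ be the set of $c\in\C^j$ such that $0$ is a regular value of $f^0(c,\cdot)$. Notice that $0\notin G_j$. The set $G_j$ is open, because flag nondegeneracy keeps the critical points of $f^0(c,\cdot)$ bounded when $c$ is bounded. By Sard's theorem it is dense. For the same reason, if $c\in G_j$ and $j+k\le n-2$ is a further jump, then $\{\xi\in\C^k,\ (c,\xi)\in G_{j+k}\}$ is open and dense.

We say that a core point $x$ is \emph{$j$-generic} if $\lim(x_i/r^{a_i})_{i\le j}\in G_j$. By the implicit function theorem, any $x_1,\ldots,x_j$ satisfying this condition can be completed to a $j$-generic core point.

\begin{prop}\label{prop:exist}
Let $j\le n-2$ be a jump. Every $j$-generic core point carries a thin cycle of type $(a_j,a_{j+1},a)$.
\end{prop}
\begin{proof}
Let $x$ be such a point and let $c\in G_j$ be the corresponding limit. Choose $\delta>0$ such that $G_j$ contains the closed polydisc of radius $2\delta$ centered at $c$. For a large constant $R$ and a small constant $\varepsilon$, put
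\begin{align*}
W&=\{z\in V,\ |z_i-x_i|\le\delta r^{a_i}\text{ for }i\le j,\ \rho_j(z)\le\varepsilon\},\\
W_0&=\{z\in V,\ z_i=x_i\text{ for }i\le j,\ \rho_j(z)\le Rr\}.
\end{align*}
Let $z\in W$. If $\rho_j(z)\ge Rr$, then after rescaling by $\rho_j(z)$ the point is close to $\{0\}\times\{f^j=0,\ \rho_j=1\}$. Hence $(f,z_1,\ldots,z_j,\rho_j)$ is a submersion at $z$. If $\rho_j(z)\le Rr$, then rescaling by $r$ shows that $(f,z_1,\ldots,z_j)$ is a submersion at $z$, by the choice of $\delta$.

So $W$ is a fiber bundle over a polydisc, and its central fiber deformation retracts onto $W_0$. The inclusion $W_0\subset W$ is therefore a homotopy equivalence. Rescaling by $Rr$ and applying Lemma \ref{lem:def}, we get $H_{n-j-1}(W_0)\ne0$.

Let $Y$ be the set of $w\in\C^l$ with $w_i=x_i$ for $i\le j$ and $|w_i|\le Mr^{a_i}$ for $j<i\le l$. Let $K=\bigcup_{w\in Y}\Phi(w)$ and let $\pi:K\to Y$ be the projection. For large $M$ and $M'$, the set $K$ contains $W_0$ and $x$. By Lemma \ref{lem:geod}, its inner diameter is $O(r^{a_{j+1}})$ and that of the fibers of $\pi$ is $O(r^a)$. The last condition of Definition \ref{defn:thin} follows from the inclusions
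$$W_0\subset K\subset B_V(x,\delta r^{a_j})\subset W.$$
\end{proof}

\subsection{Location of the thinnest cycles}
We now allow $a=1$.

\begin{prop}\label{prop:locate}
Suppose that $x\in V$ carries a thin cycle of type $(\alpha,\gamma,\beta)$.
\begin{enumerate}
\item If $\alpha=1$ and $|x|\asymp r$, then $\beta\le a$.
\item If $\beta=a$ and $x_i=O(r^{a_i})$ whenever $a_i<\alpha$, then there is a core point at inner distance $O(r^\gamma)$ from $x$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $K,Y,\pi$ be as in Definition \ref{defn:thin}, and let $t\asymp r^\beta$ bound the inner diameters of the fibers of $\pi$. Put $j=\#\{i,\ a_i<\alpha\}$. In both cases $j$ is $0$ or a jump.

Assume that the conclusion fails. In case 1 we then have $\beta>a$ and $r=O(\min_K\rho)$. In case 2 the set $K$ contains no core point, so that $r\ll\min_K\rho$, and moreover $\alpha<a$. In both cases we obtain, uniformly for $z\in K$,
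\begin{equation}\label{eqn:small}
\tau(z):=t\rho(z)^{-a}\to0,\qquad\tau(z)\rho(z)^\alpha\ll r^\alpha,\qquad|z_i|\ll\rho(z)^{a_i}\quad\text{for }i\le j.
\end{equation}
We are going to contract $K$ inside $B_V(x,o(r^\alpha))$, which is a contradiction.

\smallskip
\emph{Step 1.} Let $z\in K$, and write $\rho=\rho(z)$ and $\tau=\tau(z)$. We claim that every $y$ in the convex hull of $B_V(z,2t)$ satisfies, uniformly,
\begin{equation}\label{eqn:hull}
|y_i-z_i|\ll\rho^{a_i}\quad\text{for all }i,\qquad f(y)=O(\tau\rho^d).
\end{equation}
If $a_i\le a$, then $|y_i-z_i|\le2t\le2\tau\rho^{a_i}$. When $a_n=a$, the claim follows by rescaling by $\rho$.

Suppose that $a_n>a$. Then $n-1$ is a jump, so $f^0$ contains a pure power $z_n^b$. Consider
$$P(T)=\rho^{-d}f(z_1,\ldots,z_{n-1},\rho^{a_n}T),\qquad T_0=z_n/\rho^{a_n}.$$
We have $|T_0|\le1$, the degree of $P$ is at most $D=\deg f$, and its coefficient of $T^b$ is bounded away from $0$.

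Take a path in $V$ of length less than $2t$ starting at $z$, and stop it if its rescaled last coordinate $T$ reaches the circle $|T-T_0|=1$. The other rescaled coordinates vary by at most $2\tau$, hence $P(T)=O(\tau)$ along the path. Let $R\le1$ be the maximum of $|T-T_0|$ on it. If $R>0$, choose values of $T$ on the path at distances $kR/D$ from $T_0$, for $0\le k\le D$. They are at least $R/D$ apart, so Lagrange interpolation gives $P=O(\tau)$ on the whole disc $|T-T_0|\le R$. Since the coefficients of $P$ do not all tend to $0$, this forces $R\to0$. In particular the path was not stopped.

Thus the rescaled last coordinates of the points of $B_V(z,2t)$ lie in a disc of radius $o(1)$ centered at $T_0$ on which $P=O(\tau)$. As a disc is convex, \eqref{eqn:hull} follows.

\smallskip
\emph{Step 2.} Let $\Omega$ be the union of these convex hulls for $z\in K$. For $y\in\Omega$ we set
$$\Lambda(y)=\Big(\sum_{i>j}\rho(y)^{2a_i}|\partial_if(y)|^2\Big)^{1/2}.$$
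By \eqref{eqn:small} and \eqref{eqn:hull}, $\rho(y)/\rho(z)\to1$ and the first $j$ coordinates of $\rho(y)^{-1}\cdot y$ tend to $0$. Since $f^j$ has an isolated critical point, $\Lambda(y)\asymp\rho(y)^d$. Define a vector $e(y)$ by $e_i=0$ for $i\le j$ and
$$e_i(y)=\rho(y)^{2a_i}\,\overline{\partial_if(y)}/\Lambda(y)\qquad\text{for }i>j.$$
Then $|e_i(y)|\le\rho(y)^{a_i}$ and, for $|\zeta|\le1$,
$$f(y+\zeta e(y))=f(y)+\zeta\Lambda(y)+O(|\zeta|^2\rho(y)^d).$$
By Rouch\'e's theorem this function of $\zeta$ has exactly one zero $\zeta(y)$ in a small disc of constant radius. This zero is simple, it depends continuously on $y$, and it is $O(\tau)$ by \eqref{eqn:hull}.

The map $\sigma(y)=y+\zeta(y)e(y)$ sends $\Omega$ to $V$ and is the identity on $\Omega\cap V$. Since $a_i\ge\alpha$ for $i>j$, it moves points by $O(\tau\rho^\alpha)$, which is $o(r^\alpha)$ by \eqref{eqn:small}.

\smallskip
\emph{Step 3.} By compactness, $Y$ is covered by finitely many non-empty open sets $U_\lambda$ whose preimages in $K$ have inner diameter less than $2t$. Choose points $z_\lambda\in\pi^{-1}(U_\lambda)$ and a subordinate partition of unity $(\phi_\lambda)$, and put $g=\sum\phi_\lambda z_\lambda:Y\to\C^n$. For $z\in K$, the point $g(\pi(z))$ is in the convex hull of $B_V(z,2t)$. Hence
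$$(z,u)\mapsto\sigma\big((1-u)z+u\,g(\pi(z))\big),\qquad u\in[0,1],$$
is a homotopy in $V$ from the inclusion of $K$ to a map which factors through $Y$. Since $Y$ is contractible, $K$ is contracted inside the intersection of $V$ with a Euclidean ball of radius $o(r^\alpha)$ centered at $x$. We may take this radius $\gg r^\gamma$. The contraction then takes place in the connected component of $x$, which lies in $B_V(x,o(r^\alpha))$ by Lemma \ref{lem:geod}.
\end{proof}

\section{An invariance theorem for the weights}
Objects attached to a second germ $f'$ are denoted with primes.

\begin{thm}\label{thm:weights}
Let $f$ and $f'$ be flag nondegenerate germs on $\C^n$, with weights normalized by $a_1=a_1'=1$. If there is an inner bi-Lipschitz homeomorphism $h:(V,0)\to(V',0)$, then $a_i=a_i'$ for all $i\le n-1$.

Moreover, for every jump $j\le n-2$ there are $j$-generic core points $x\in V$ and $x'\in V'$ such that $d_{V'}(h(x),x')=O(r^{a_{j+1}})$.
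\end{thm}
\begin{proof}
We first show that $a=a'$. Suppose that $a>a'$, so that $a>1$, and let $k$ be the first jump for $f$. A $k$-generic core point $x$ satisfies $|x|\asymp r$ and carries a thin cycle of type $(1,a_{k+1},a)$. The same is then true of $h(x)$, which contradicts Proposition \ref{prop:locate}.1 for $V'$. Hence $a=a'$ by symmetry, and we may assume that $a>1$.

We now go through the weights $\alpha<a$ of either germ in increasing order. The induction hypothesis is the following. The two germs have the same weights smaller than $\alpha$, say $a_1,\ldots,a_j$, and there are $j$-generic core points $x,x'$ with $d_{V'}(h(x),x')\ll r^{a_j}$. We denote by $c\in G_j$ and $c'\in G'_j$ the corresponding limits. For $\alpha=1$ we have $j=0$, we take $x=x'=0$ and there is no condition.

Let $k$ and $k'$ be the multiplicities of $\alpha$ among the weights of $f$ and $f'$. The hypothesis is symmetric, so we may assume that $k\ge k'$. Then $k\ge1$, and $j+k\le n-2$ is a jump for $f$. Consider the dense open set
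$$U=\{\xi\in\C^{j+k},\ (c,\xi_{j+1},\ldots,\xi_{j+k})\in G_{j+k}\}.$$
For $\xi\in U$ we choose a $(j+k)$-generic core point $x^\xi$ with
$$x^\xi_i=x_i+r^\alpha\xi_i\quad\text{for }i\le j,\qquad x^\xi_i=r^\alpha\xi_i\quad\text{for }j<i\le j+k.$$
By Lemma \ref{lem:core}, $d_V(x,x^\xi)=O(r^\alpha)$. It follows that $h(x^\xi)_i/r^{a_i}\to c_i'$ for $i\le j$. By Proposition \ref{prop:exist} and Remark \ref{rem:inv}, $h(x^\xi)$ carries a thin cycle of type $(\alpha,a_{j+k+1},a)$. So Proposition \ref{prop:locate}.2 provides a core point $y^\xi\in V'$ such that
\begin{equation}\label{eqn:match}
d_{V'}(h(x^\xi),y^\xi)=O(r^{a_{j+k+1}})=o(r^\alpha).
\end{equation}

For $\xi,\eta\in U$ we have $|x^\xi-x^\eta|/r^\alpha\to|\xi-\eta|$. Using \eqref{eqn:match}, Lemma \ref{lem:core} on both germs and $\alpha<a$, we get a constant $L$ independent of $\xi$ and $\eta$ such that
\begin{equation}\label{eqn:bilip}
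L^{-1}|\xi-\eta|\le\lim|y^\xi-y^\eta|/r^\alpha\le L|\xi-\eta|.
\end{equation}
Fix $\xi^0\in U$ and define $\psi:U\to\C^{j+k'}$ by
$$\psi_i(\xi)=\lim(y^\xi_i-y^{\xi^0}_i)/r^\alpha\quad\text{for }i\le j,\qquad\psi_i(\xi)=\lim y^\xi_i/r^\alpha\quad\text{for }j<i\le j+k'.$$
The remaining coordinates of the core point $y^\xi$ are $o(r^\alpha)$, so the limit in \eqref{eqn:bilip} equals $|\psi(\xi)-\psi(\eta)|$. Therefore $\psi$ extends to a bi-Lipschitz embedding $\C^{j+k}\to\C^{j+k'}$. By invariance of domain, $k=k'$ and $\psi$ is open.

We can thus choose $\xi\in U$ such that $(c',\psi_{j+1}(\xi),\ldots,\psi_{j+k}(\xi))\in G'_{j+k}$. Then $x^\xi$ and $y^\xi$ are both $(j+k)$-generic, and the induction continues thanks to \eqref{eqn:match}.

In the end the two germs have the same weights smaller than $a$. Their other weights of index at most $n-1$ are all equal to $a$. The second assertion is \eqref{eqn:match}.
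\end{proof}

\begin{rem}\label{rem:psi}
Assume that $a>1$. At the first step, $\psi:\C^k\to\C^k$ satisfies $h(z)/r\to(\psi(\xi),0)$ for every core point $z$ with $z/r\to(\xi,0)$. Indeed this holds for the points $x^\xi$, and the general case follows from Lemma \ref{lem:core} and the density of $U$. In particular $\psi(0)=0$. By \eqref{eqn:match}, the map associated with $h^{-1}$ is the inverse of $\psi$.
\end{rem}

\section{A classification theorem for Brieskorn--Pham singularities}
In this section $V=V(p_1,\ldots,p_n)$ and $V'=V(p'_1,\ldots,p'_n)$.

\subsection{The conical case}
For surfaces the following statement is proved in \cite{BFN09}.

\begin{prop}\label{prop:cone}
If $p_1=p_{n-1}$, then $(V,0)$ is inner bi-Lipschitz homeomorphic to the metric cone over a closed Riemannian manifold homeomorphic to its link.
\end{prop}
\begin{proof}
Write the equation as $F(u)+y^b=0$, where $F$ is the Fermat polynomial of degree $p$ on $\C^{n-1}$. If $p=b$ then $V$ is a cone, so we assume that $e=p/b>1$. Let $S$ be the unit sphere of $\C^{n-1}$ and let $\Sigma=\{(v,\eta)\in S\times\C,\ F(v)+\eta^b=0\}$, which is homeomorphic to the link. The formulas $u=sv$, $y=s^e\eta$ identify $V\setminus\{0\}$ with $(0,\infty)\times\Sigma$. For small $s$ the length element of $V$ is comparable to
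$$|ds|+s|dv|+s^e|d\eta|.$$
Outside a neighborhood of $\{\eta=0\}$ in $\Sigma$, the last term is dominated by the second one and the metric is conical.

Let $B=S\cap F^{-1}(0)$. Since $F|_S$ is a submersion along $B$, a neighborhood of $\{\eta=0\}$ has coordinates $(\omega,\eta)\in B\times\{|\eta|\le\eta_0\}$ in which $|dv|$ is comparable to $|d\omega|+|\eta|^{b-1}|d\eta|$. There the length element is comparable to
$$|ds|+s|d\omega|+s\max(|\eta|,\lambda)^{b-1}|d\eta|,\qquad\lambda=s^{(e-1)/(b-1)}.$$
Put $\xi=\eta\max(|\eta|,\lambda)^{b-1}$. For fixed small $s$ this is a homeomorphism onto the disc $|\xi|\le\eta_0^b$, and $|d\xi|$ is comparable to $\max(|\eta|,\lambda)^{b-1}|d\eta|$. Moreover $s\,\partial\xi/\partial s$ is bounded. So the length element is comparable to $|ds|+s(|d\omega|+|d\xi|)$. Near $|\eta|=\eta_0$ the change of coordinates is smooth and independent of $s$, hence the two conical pieces glue to a cone.
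\end{proof}

\subsection{Three more invariants}
In this subsection we assume that $h:(V,0)\to(V',0)$ is an inner bi-Lipschitz homeomorphism and that $p_1>p_{n-1}$. By Theorem \ref{thm:weights},
\begin{equation}\label{eqn:ratios}
p_1/p_i=p_1'/p_i'\qquad\text{for }i\le n-1.
\end{equation}
Here $G_j=\{c,\ \sum_{i\le j}c_i^{p_i}\ne0\}$. We set $\mu_j=\prod_{i>j}(p_i-1)$.

\begin{lemma}\label{lem:mu}
For every jump $j\le n-2$ we have $\mu_j=\mu_j'$.
\end{lemma}
\begin{proof}
Let $x,x'$ be given by Theorem \ref{thm:weights}. For $r^{a_{j+1}}\ll s\ll r^{a_j}$ put
$$Q(s)=\{z\in V,\ |z_i-x_i|\le s\text{ for }i\le j,\ |z_i|\le s\text{ for }i>j\}.$$
On this set $w=-\sum_{i\le j}z_i^{p_i}$ satisfies $|w|\asymp r^d$, and the numbers $Z_i=z_i^{p_i}/w$, $i>j$, have sum $1$.

We apply Pham's retraction \cite{Pham} with $z_1,\ldots,z_j$ fixed. First move the imaginary parts of the $Z_i$ linearly to $0$. Then move $Z_i$ linearly to $Z_i^+/\sum_kZ_k^+$, where $Z^+=\max(Z,0)$. This homotopy lifts to the $z_i$ and does not increase their moduli. It retracts $Q(s)$ onto a bundle over a polydisc whose fiber is the join of finite sets of cardinalities $p_{j+1},\ldots,p_n$. So $Q(s)$ has the homotopy type of a bouquet of $\mu_j$ spheres of dimension $n-j-1\ge1$, and the inclusions between these sets are homotopy equivalences.

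By Lemma \ref{lem:geod}, $B_V(x,s/2)\subset Q(s)\subset B_V(x,O(s))$. For $s_1\ll s_2\ll s_3\ll s_4$ in the above range, we get
$$h(Q(s_1))\subset Q'(s_2)\subset h(Q(s_3))\subset Q'(s_4).$$
The composite of two consecutive inclusions is a homotopy equivalence. Hence the middle inclusion induces an isomorphism in homology.
\end{proof}

\begin{lemma}\label{lem:first}
If $p_1=p_2$, then $p_1=p_1'$.
\end{lemma}
\begin{proof}
Let $k\ge2$ be the first jump and let $\psi$ be as in Remark \ref{rem:psi}. We claim that $\psi(G_k)\subset G'_k$.

Otherwise there is $\xi\in G_k$ such that $c'=\psi(\xi)$ is a non-zero point at which $\zeta=\sum_{i\le k}Z_i^{p_1'}$ vanishes. Complete $\zeta$ by $k-1$ affine functions to a system of coordinates centered at $c'$, and let $U_\varepsilon$ be the polydisc of small radius $\varepsilon$ in these coordinates. The set
$$\{z\in V',\ (z_1,\ldots,z_k)/r\in U_\varepsilon,\ |z_i|\le\varepsilon r\text{ for }i>k\}$$
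is defined by the equation $r^{p_1'}\zeta+\sum_{i>k}z_i^{p_i'}=0$. It is contracted by multiplying the coordinates of $U_\varepsilon$ by $u\in[0,1]$ and each $z_i$, $i>k$, by $u^{1/p_i'}$. It contains every inner ball of radius $o(r)$ centered at $h(x^\xi)$. By Lemma \ref{lem:geod}, its inner diameter is at most $C\varepsilon r$ with $C$ independent of $\varepsilon$. This is impossible, since $h(x^\xi)$ carries a thin cycle of type $(1,a_{k+1},a)$.

By symmetry $\psi(G_k)=G'_k$. So $\psi$ induces a homeomorphism between the punctured Fermat cones of degrees $p_1$ and $p_1'$ in $\C^k$. For the degree $p$, the reduced homology of this punctured cone in degree $k-2$ has rank
$$\frac{p-1}{p}\Big((p-1)^{k-1}+(-1)^k\Big),$$
which is the multiplicity of the eigenvalue $1$ of the monodromy \cite[\S\S8--9]{Mil}. This is a strictly increasing function of $p\ge2$.
\end{proof}

\begin{lemma}\label{lem:link}
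Suppose that $V=V(p,q,\ldots,q,b)$ and $V'=V(p',q',\ldots,q',b')$ with $p>q$. Then the links $\Sigma$ and $\Sigma'$ of the hypersurfaces $V(q,\ldots,q,b)$ and $V(q',\ldots,q',b')$ of $\C^{n-1}$ have isomorphic homology groups.
\end{lemma}
\begin{proof}
Write $z=(z_1,u,y)$ with $u\in\C^{n-2}$. Here $a=p/q$. Let $z\in V$ satisfy $|z_1|\asymp r$ and $|u|\ll r$. The equation of $V$ gives $y=O(|u|+r^a)$. By Pham's retraction and Lemma \ref{lem:geod}, $z$ is at inner distance $O(|u|+r^a)$ from a core point with the same first coordinate. That point is $1$-generic, so it carries a thin cycle of type $(1,a,a)$. By Proposition \ref{prop:locate}.2, its image is within $O(r^a)$ of a core point of $V'$. Therefore
$$|u(h(z))|=O(|u(z)|+r^a).$$
The same holds for $h^{-1}$. Consequently $|u(h(z))|\asymp|u(z)|$ as soon as $|u(z)|\gg r^a$.

Let $x,x'$ be given by Theorem \ref{thm:weights} for $j=1$. For $r^a\ll s\ll S\ll r$ put
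$$A(s,S)=\{z\in V,\ |z_1-x_1|\le S,\ s\le|u|\le S\}.$$
Dividing $u$ by $|u|$ and $y$ by $|u|^{q/b}$ turns the equation into $\sum u_i^q+y^b=o(1)$. Thus $(z_1,|u|)$ is a proper submersion of $A(s,S)$ onto the product of a disc and an interval, with fiber diffeomorphic to $\Sigma$. So $A(s,S)$ has the homotopy type of $\Sigma$, and the inclusions between these sets are homotopy equivalences.

The set $A(s,S)$ lies in $Q(O(S))$, and hence in $B_V(x,O(S))$. By the first paragraph, $h(A(s,S))\subset A'(s',S')$ whenever $r^a\ll s'\ll s$ and $S\ll S'\ll r$, and similarly for $h^{-1}$. We conclude as in Lemma \ref{lem:mu}.
\end{proof}

\subsection{The classification}
We need the homology of the links occurring in Lemma \ref{lem:link}. It is a special case of \cite{Ran}, and we include the short computation.

\begin{lemma}\label{lem:hom}
Let $\Sigma$ be the link of $V(q,\ldots,q,b)\subset\C^{m+1}$, where $m\ge2$ and $q\ge b$. Put $g=\gcd(q,b)$. Then
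$$H_{m-1}(\Sigma)\simeq\big(\Z^{g-1}\oplus\Z/(b/g)\big)^{A}\oplus\begin{cases}\Z/b&\text{if $m$ is even,}\\ \Z^{g-1}&\text{if $m$ is odd,}\end{cases}$$
where $A=((q-1)^m-1)/q$ for even $m$ and $A=((q-1)^m-(q-1))/q$ for odd $m$.

For fixed $m$, this group and the number $\mu=(q-1)^m(b-1)$ determine $q$ and $b$.
\end{lemma}
\begin{proof}
Let $N_k=1+T+\cdots+T^{k-1}$, $I_k=\Z[T]/(N_k)$ and $R=\Z[T]/(T^q-1)$. The Milnor lattice is $I_q^{\otimes m}\otimes I_b$, with $T$ acting diagonally as the monodromy, and $H_{m-1}(\Sigma)$ is the cokernel of $T-1$ \cite[\S\S8--9]{Mil}. This cokernel is $I_q^{\otimes m}/N_bI_q^{\otimes m}$.

There are exact sequences $0\to\Z\to R\to I_q\to0$ and $0\to I_q\to R\to\Z\to0$. Tensor the second one with $I_q$, and notice that $R\otimes I_q$ is a free $R$-module. Schanuel's lemma then shows that $I_q\otimes I_q$ and $\Z$ become isomorphic after adding free $R$-modules. So $I_q^{\otimes m}$ is stably isomorphic to $R^A\oplus\Z$ for even $m$ and to $R^A\oplus I_q$ for odd $m$, the value of $A$ being given by the ranks. Since finitely generated abelian groups can be cancelled, the formula follows from
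$$R/N_bR\simeq\Z^{g-1}\oplus\Z/(b/g),\qquad\Z/N_b\Z=\Z/b,\qquad I_q/N_bI_q=I_g\simeq\Z^{g-1}.$$

Given $\mu$, each of $q$ and $b$ determines the other. If $m$ is even, then $b$ is the exponent of the torsion subgroup. Let $m$ be odd. If the torsion subgroup is non-zero, then its minimal number of generators is $A$, which is strictly increasing in $q$. If it is zero, then $b$ divides $q$; this includes the case $A=0$, where $q=b=2$. The rank is then $(b-1)(A+1)$. The quotient of $\mu$ by the rank is $q/(1+(q-1)^{-m})$, which is again strictly increasing in $q$.
\end{proof}

\begin{thm}\label{thm:BP}
Let $n\ge3$. The germs $(V,0)$ and $(V',0)$ are inner bi-Lipschitz homeomorphic if and only if one of the following conditions holds:
\begin{enumerate}
\item $p_i=p_i'$ for all $i$;
\item $p_1=p_{n-1}$, $p_1'=p'_{n-1}$, and the links of $V$ and $V'$ are homeomorphic.
\end{enumerate}
\end{thm}
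\begin{proof}
Homeomorphic closed Riemannian manifolds of dimension different from $4$ are bi-Lipschitz homeomorphic \cite{Sul}. Since the links have odd dimension, Proposition \ref{prop:cone} shows that condition 2 is sufficient.

Conversely, assume that the germs are inner bi-Lipschitz homeomorphic. Then \eqref{eqn:ratios} holds by Theorem \ref{thm:weights}. Moreover, the links of homeomorphic germs are topologically $h$-cobordant.

Suppose first that $p_1=p_{n-1}$, so that $p_1'=p'_{n-1}$. If $n\ge4$, the links are simply connected of dimension at least $5$, and they are homeomorphic by the $h$-cobordism theorem. If $n=3$, they are Seifert manifolds with non-zero Euler number. When the fundamental group is infinite, it determines the Seifert invariants up to orientation \cite{Orl}. It is finite only for $V(2,2,2)$ and $V(3,3,2)$, where it has order $2$ and $8$ respectively. So condition 2 holds.

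Suppose now that $p_1>p_{n-1}$. It is enough to find one index $i\le n-1$ with $p_i=p_i'$. Indeed, \eqref{eqn:ratios} then gives all such equalities, and Lemma \ref{lem:mu} gives $p_n=p'_n$.

If $p_1=p_2$, we apply Lemma \ref{lem:first}. If there are two consecutive jumps $j<j'\le n-2$, then $\mu_j/\mu_{j'}=(p_{j'}-1)^{j'-j}$, and $p_{j'}=p'_{j'}$ by Lemma \ref{lem:mu}. In the remaining case the only jump $\le n-2$ is $1$, so that the exponents are as in Lemma \ref{lem:link}. If $n\ge4$, Lemmas \ref{lem:mu}, \ref{lem:link} and \ref{lem:hom} give $q=q'$.

Finally, let $n=3$ and $V=V(p,q,b)$. The link is Seifert fibered, with Euler number $e$ and orbifold Euler characteristic $\chi$ given by
$$e=-\frac{pqb}{\ell^2},\qquad\chi=\frac{pqb}{\ell}\Big(\frac1p+\frac1q+\frac1b-1\Big),\qquad\ell=\operatorname{lcm}(p,q,b),$$
see \cite{NR}. The number $\chi/\sqrt{|e|}$ depends only on the fundamental group. Indeed, if $\chi>0$ this group has order $4|e|/\chi^2$, and otherwise it is infinite and determines $\chi$ and $|e|$. Writing $p=aq$ and $\mu_1=(q-1)(b-1)$, we find
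$$\frac{\chi}{\sqrt{|e|}}=\frac{b-a(\mu_1-1)}{\sqrt{ab}}.$$
We already know that $a=a'$ and $\mu_1=\mu_1'$. For fixed $a$ and $\mu_1\ge1$ the right-hand side is strictly increasing in $b$. Hence $b=b'$, and then $q=q'$.
\end{proof}

\begin{rem}
The links of $V(6,6,6,2)$ and $V(4,4,4,4)$ are simply connected spin $5$-manifolds, and by Lemma \ref{lem:hom} both have $H_2\simeq\Z^{21}$. They are therefore diffeomorphic \cite{Sma}. So these two germs, of multiplicities $2$ and $4$, are inner bi-Lipschitz homeomorphic. Their normalized weights are $(1,1,1,3)$ and $(1,1,1,1)$, and their degrees are $6$ and $4$. Thus neither $a_n$ nor $d$ can be added to the conclusion of Theorem \ref{thm:weights}.
\end{rem}

\end{document}
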